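\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A short proof of Fujita freeness for $T$-varieties]
{A short proof of Fujita freeness for $T$-varieties of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
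We give a short proof, without polyhedral geometry, of the theorem of Altmann and Ilten that complexity-one $T$-varieties with rational Gorenstein singularities satisfy Fujita's freeness conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The following conjecture goes back to Fujita \cite{fujita}.

\begin{conjecture}
If $H$ is an ample divisor on a smooth or mildly singular projective variety $X$ of dimension $n$, then $K_X+mH$ has no basepoints once $m\geq n+1$.
\end{conjecture}

For smooth $X$, the cases $2\leq n\leq 5$ are due to Reider, Ein--Lazarsfeld, Kawamata, and Ye--Zhu \cite{reider,EL,kawamata,YZ}. In arbitrary dimension, Han recently obtained a bound that is linear in $n$ \cite{han}, and a preprint of OpenAI announces the sharp bound \cite{openai}. Both statements concern smooth varieties. For varieties with rational Gorenstein singularities, Fujita showed that $K_X+(n+1)H$ is at least nef \cite{fujita}.

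This note is about \emph{complexity-one $T$-varieties}: normal varieties of dimension $n$ on which a torus $T$ of dimension $n-1$ acts effectively. We give a new proof of the following theorem of Altmann and Ilten.

\begin{theorem}[{Freeness, \cite[Theorem 1.2]{AI}}]\label{thm:main}
Suppose that $X$ is an $n$-di\-men\-sion\-al projective complexity-one $T$-variety whose singularities are rational and Gorenstein. Then $K_X+mH$ is basepoint free for every ample divisor $H$ and every integer $m\geq n+1$.
\end{theorem}

As in \cite{AI}, we look only at torus fixed points and divide them into two kinds. A \emph{contraction} fixed point is never a basepoint of a nef divisor, so Fujita's nefness theorem disposes of it. This observation is due to Altmann and Ilten, and we reprove it directly in Proposition \ref{prop:contraction}. The main work in \cite{AI} concerns the remaining, \emph{contraction-free}, fixed points. There a section is constructed from the polyhedral description of $X$, of its divisors and of $K_X$, using an \'etale local toric model and lattice points in an auxiliary ``realization polytope''.

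We replace all of this by one consequence of normality: \emph{every invariant curve through a contraction-free fixed point is smooth at that point} (Lemma \ref{lemma:curves}). It follows that the Seshadri constant of $H$ at such a point is at least one, and a single application of Kawamata--Viehweg vanishing produces the section. The vanishing theorem and resolution of singularities already underlie Fujita's nefness theorem, on which both proofs depend.

Passing from Seshadri constants to adjoint sections is Demailly's method \cite[\S6]{demailly}; see \cite{murayama} for versions at singular points. We prove the version that we need. Computing Seshadri constants at fixed points from invariant curves is familiar from toric geometry \cite{dirocco,HMP}. The closest argument to ours is that of Laface \cite{laface}, who combines these two ideas to prove freeness for projectivized toric vector bundles over smooth toric varieties. Our contribution is to see that they apply at all contraction-free fixed points, singular or not, and so cover exactly the points that nefness leaves open.

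In \S\ref{sec:prelim} we list the results that we quote and treat contraction fixed points. Two local lemmas are proved in \S\ref{sec:local}, and Theorem \ref{thm:main} follows in \S\ref{sec:freeness}. The example in \S\ref{sec:example} shows why the two kinds of fixed points are treated differently. The ground field $\KK$ is algebraically closed of characteristic zero. Varieties and curves are integral, points are closed, and ample and nef divisors are Cartier.

\section{Preliminaries on $T$-varieties}\label{sec:prelim}

From now on, $X$ is a projective complexity-one $T$-variety of dimension $n$. Its singularities are only assumed to be normal until the proof of Theorem \ref{thm:main}.

\subsection{Fixed Points and Invariant Curves}
We use three standard facts about actions of a torus $T$.
\begin{itemize}
\item A non-empty projective variety with a $T$-action has a fixed point \cite[Theorem 10.4]{borel}.
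\item A normal variety with a $T$-action is covered by invariant affine open subsets \cite[Corollary 2]{sumihiro}.
\item Every line bundle on a normal variety with a $T$-action admits a $T$-linearization \cite[\S2.4]{KKLV}.
\end{itemize}

Let $F=\KK(X)^T$ be the field of invariant rational functions. A general orbit has codimension one, so $F$ has transcendence degree one over $\KK$.

\begin{definition}
A fixed point $x\in X$ is a \emph{contraction} fixed point if every element of $F$ that is regular at $x$ is constant. Otherwise $x$ is \emph{contraction-free}.
\end{definition}

The names are taken from \cite{AI}. The next lemma is well known; compare \cite[Theorem 2.1]{HMP} and \cite{scott}.

\begin{lemma}\label{lemma:nef}
Let $W$ be a projective variety with a $T$-action. A Cartier divisor $D$ on $W$ is nef if $D\cdot C\geq 0$ for every invariant curve $C$.
\end{lemma}

\begin{proof}
Let $C\subset W$ be any curve. The closure of the orbit of $[C]$ in the Hilbert scheme of $W$ is projective, so it has a fixed point $[C_0]$. By flatness, $D\cdot C=D\cdot C_0$. Since $T$ is connected, the one-cycle of $C_0$ is a positive combination of invariant curves. Hence $D\cdot C\geq 0$.
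\end{proof}

\subsection{Positivity and Adjunction}
We quote two general theorems. Both pass from $\mathbb{C}$ to $\KK$ by the Lefschetz principle.

\begin{theorem}[{Fujita, \cite[Theorem 1]{fujita}}]\label{thm:nef}
If $V$ is a normal projective variety with rational Gorenstein singularities and $H$ is ample on $V$, then $K_V+(\dim V+1)H$ is nef.
\end{theorem}

\begin{theorem}[{Kawamata--Viehweg, \cite[Theorem 4.3.1]{PAG}}]\label{thm:kv}
If $L$ is a nef and big divisor on a smooth projective variety $Z$, then $H^i(Z,\omega_Z(L))=0$ for all $i>0$.
\end{theorem}

We will also use that $\mu_*\omega_Z=\omega_V$ for any resolution $\mu:Z\to V$ of a variety with rational singularities \cite[Theorem 5.10]{KM}.

The following statement is \cite[Proposition 2.8]{AI}, where it is deduced from the combinatorial description of nef divisors.

\begin{prop}\label{prop:contraction}
A contraction fixed point $x\in X$ is not a basepoint of any nef divisor $D$.
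\end{prop}

\begin{proof}
Let $H$ be ample. Linearize $\CO(D)$ and $\CO(H)$, and twist by characters so that $T$ acts trivially on their fibers at $x$. For these bundles and their tensor products, sections of non-zero weight vanish at $x$. So if a section does not vanish at $x$, neither does its component of weight zero. In particular, on an invariant affine neighborhood of $x$ there are invariant sections $s$ of $\CO(D)$ and $s'$ of $\CO(H)$ that do not vanish at $x$. We view them as rational sections on $X$.

For each integer $k\geq 0$ the divisor $kD+H$ is ample. Thus some positive multiple $N(kD+H)$ has an invariant global section $\sigma$ with $\sigma(x)\neq 0$. The ratio $\sigma/(s^ks')^N$ lies in $F$ and is regular at $x$, so it is a non-zero constant. Therefore
\[
k\div(s)+\div(s')=\tfrac1N\div(\sigma)\geq 0 .
\]
Letting $k$ grow gives $\div(s)\geq 0$. As $X$ is normal, $s$ is a global section of $\CO(D)$, and $s(x)\neq 0$.
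\end{proof}

\section{Local Calculations}\label{sec:local}

The first lemma is the only place where complexity one is used. It could also be extracted from the local toric structure of $X$ used in \cite[\S4]{AI}, but normality gives it directly.

\begin{lemma}\label{lemma:curves}
Let $x\in X$ be a contraction-free fixed point. Then every invariant curve $C$ through $x$ is smooth at $x$.
\end{lemma}

\begin{proof}
Choose a non-constant $t\in F$ that is regular at $x$. Its domain of definition is open and invariant, so it contains an invariant affine neighborhood $U=\spec A$ of $x$. Grade $A$ by the characters of $T$. The ring of invariants $A_0=A\cap F$ is finitely generated, and it is integrally closed in $F$ because $A$ is normal. Since $t\in A_0$ and $F$ is algebraic over $\KK(t)$, the fraction field of $A_0$ is $F$. So $\spec A_0$ is a smooth curve with function field $F$. Its local ring at the image of $x$ is a valuation ring of $F$ contained in $\CO_{X,x}$, and hence
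\begin{equation}\label{eqn:valuation}
\varphi\in\CO_{X,x}\quad\text{or}\quad\varphi^{-1}\in\CO_{X,x}\qquad\text{for every }\varphi\in F^*.
\end{equation}

Let $B$ be the coordinate ring of $C\cap U$, a graded quotient of $A$. If $T$ acts trivially on $C$, then $A_0\to B$ is a surjection of one-dimensional domains. It is thus an isomorphism, and $C$ is smooth at $x$.

Otherwise $C\cap U$ has a dense orbit $\spec\KK[z,z^{-1}]$, where $z$ is homogeneous of non-zero weight, and $B$ is spanned by powers of $z$. Elements of non-zero weight vanish at the fixed point $x$, so they are not units. Thus $B$ cannot contain both positive and negative powers of $z$, and we may assume that $B\subset\KK[z]$. The ideal of $x$ is then spanned by the $z^a\in B$ with $a>0$. Let $b$ be the least such exponent and $a$ any other. Lift $z^a$ and $z^b$ to homogeneous elements $f$ and $g$ of $A$.

The function $\varphi=f^b/g^a$ lies in $F$ and restricts to $1$ on $C$. By \eqref{eqn:valuation}, one of $\varphi^{\pm1}$ is regular at $x$. Its value there is $1$, so both are regular at $x$. Hence
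\[
(f/g)^b=\varphi\, g^{a-b}\in\CO_{X,x},
\]
and normality gives $f/g\in\CO_{X,x}$. Restricting to $C$, we see that $z^b$ divides $z^a$ in $\CO_{C,x}$. So $z^b$ generates the maximal ideal of $\CO_{C,x}$.
\end{proof}

For a point $x\in X$ with ideal sheaf $\fm_x$, we fix the following notation. Let $\beta:\widehat X\to X$ be the blowup of $\fm_x$, and let $E$ be the Cartier divisor with $\fm_x\CO_{\widehat X}=\CO(-E)$. Choose a projective resolution $\nu:Z\to\widehat X$, and set
\[
\mu=\beta\circ\nu,\qquad G=\nu^*E.
\]
The second lemma is a form of the familiar fact that the log canonical threshold of a maximal ideal is at most the dimension; compare Skoda's theorem \cite[\S9.6]{PAG}.

\begin{lemma}\label{lemma:form}
The inclusion $\mu_*\big(\omega_Z(-nG)\big)\subset\mu_*\omega_Z$ is an equality away from $x$ and is strict at $x$.
\end{lemma}

\begin{proof}
The first claim holds because $G$ lies over $x$. For the second, let $f_1,\ldots,f_r$ generate $\fm_x$ on an affine neighborhood $V$ of $x$. Then $(f_1:\cdots:f_r)$ embeds $E$ in $\PP^{r-1}$, and $E$ has pure dimension $n-1$. Pick a component $\Gamma$ of $G$ that maps onto a component of $E$. Its coefficient in $G$ is $e=\min_i\ord_\Gamma f_i\geq 1$.

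After renumbering, we may assume that $\ord_\Gamma f_1=e$, and that the functions $y_i=f_i/f_1$ for $2\leq i\leq n$ have algebraically independent restrictions to $\Gamma$. Let $y_1$ be a local equation of $\Gamma$. Since the characteristic is zero, $dy_1\wedge\cdots\wedge dy_n$ generates $\omega_Z$ at the generic point of $\Gamma$. There $f_1$ is a unit times $y_1^e$, so the form
\[
df_1\wedge\cdots\wedge df_n=f_1^{n-1}\,df_1\wedge dy_2\wedge\cdots\wedge dy_n
\]
vanishes along $\Gamma$ to order exactly $(n-1)e+(e-1)=ne-1$. It is therefore a section of $\omega_Z$ over $\mu^{-1}(V)$ that does not lie in $\omega_Z(-nG)$ over any neighborhood of $x$.
\end{proof}

\section{Freeness}\label{sec:freeness}

We keep the notation of \S\ref{sec:local}. The next proposition says that the Seshadri constant of $H$ at $x$ is at least one.

\begin{prop}\label{prop:seshadri}
If $H$ is ample and $x$ is a contraction-free fixed point, then $\beta^*H-E$ is nef.
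\end{prop}

\begin{proof}
Since $x$ is fixed, $T$ acts on $\widehat X$. By Lemma \ref{lemma:nef}, it suffices to consider an invariant curve $\widehat C\subset\widehat X$. If $\widehat C\subset E$, then $\beta^*H\cdot\widehat C=0$ and $-E\cdot\widehat C>0$. Otherwise $\widehat C$ is the strict transform of an invariant curve $C\subset X$, and $E\cdot\widehat C$ is the multiplicity of $C$ at $x$. This is $0$ or $1$ by Lemma \ref{lemma:curves}, while $\beta^*H\cdot\widehat C=H\cdot C$ is a positive integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The base locus of $K_X+mH$ is closed and invariant, so it is enough to show that it contains no fixed point $x$. The divisor $K_X+mH$ is nef by Theorem \ref{thm:nef}. By Proposition \ref{prop:contraction}, we may therefore assume that $x$ is contraction-free.

As $X$ has rational Gorenstein singularities, $\mu_*\omega_Z=\omega_X$ is invertible. Lemma \ref{lemma:form} then shows that
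\[
\mu_*\big(\omega_Z(-nG)\big)=\CJ\otimes\omega_X
\]
for an ideal sheaf $\CJ\subset\CO_X$ whose zero set is exactly $\{x\}$. By Proposition \ref{prop:seshadri} and the inequality $m>n$, the divisor
\[
L=m\mu^*H-nG=(m-n)\,\mu^*H+n\,\nu^*(\beta^*H-E)
\]
is nef and big. The projection formula, the Leray spectral sequence and Theorem \ref{thm:kv} give
\[
H^1\big(X,\CJ\otimes\omega_X(mH)\big)\hookrightarrow H^1\big(Z,\omega_Z(L)\big)=0 .
\]
Hence every section of $\omega_X(mH)$ on the finite subscheme defined by $\CJ$ extends to $X$. Extending a generator, we obtain a global section that does not vanish at $x$.
\end{proof}

\begin{remark}
The same proof shows that $K_X+H_1+\cdots+H_m$ is basepoint free for any $m\geq n+1$ ample divisors $H_1,\ldots,H_m$. This divisor is nef, being the average of the nef divisors $K_X+mH_i$. At a contraction-free fixed point, one takes
\[
L=\sum_{i\leq n}(\mu^*H_i-G)+\sum_{i>n}\mu^*H_i .
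\]
\end{remark}

\section{A Non-free Ample Divisor}\label{sec:example}

Neither of Propositions \ref{prop:contraction} and \ref{prop:seshadri} holds at fixed points of the other kind. One classical surface exhibits both failures.

\begin{example}[The del Pezzo surface of type $E_8$]
Let
\[
X=\{x_3^2=x_2^3+x_0^5x_1\}\subset\PP(1,1,2,3),
\]
with $\KK^*$ acting on $x_0,\ldots,x_3$ with weights $6,0,10,15$. The only singularity of $X$ is the rational double point $p=(0:1:0:0)$. The divisor $H=-K_X$ is ample with $H^2=1$, and its sections are spanned by $x_0$ and $x_1$.

The fixed point $q=(0:0:1:1)$ is contraction-free, since the non-constant invariant function $x_0^5x_1/x_2^3$ is regular at $q$. Yet $q$ is a basepoint of the ample divisor $H=K_X+2H$.

Every orbit in the chart $x_1\neq 0$ has $p$ in its closure, so $p$ is a contraction fixed point. The invariant curve $C=\{x_0=0\}$ has a cusp of multiplicity two at $p$, and $H\cdot C=1$. On the blowup of $p$, the divisor $\beta^*H-E$ thus has degree $-1$ on the strict transform of $C$.
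\end{example}

\end{document}
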